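\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\inc}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Scaling limits for cut points and laminar distances\\
in self-similar random quotients of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the set of cut points of every self-similar random quotient of the line, in the sense of B\"aumler and Hutchcroft (2026), has a Minkowski content, provided its exponent $\rho$ is positive. The normalization is always $\ep^{1-\rho}(\log\ep^{-1})^k$ for an integer $k\ge0$, and cut probabilities are asymptotic to constant multiples of this function. For laminar quotients, a class which includes trees and looptrees, we deduce that the distance across an interval has an almost sure scaling limit. In this generality the distance was previously known only up to a factor $\ep^{o(1)}$. Every value of $k$ occurs. The proofs use no Markov property, separation lemma or coupling: independence of disjoint intervals is by itself enough to make a renormalization operator quasi-compact.
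\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\X$ be a random closed subset of the space of unordered pairs of distinct real numbers. We always write a pair as $\{s,t\}$ with $s<t$. For an interval $I$, let $\X_I$ be the set of pairs of $\X$ contained in $I$. B\"aumler and Hutchcroft~\cite{BH} study the quotient of $\R$ obtained by identifying the two points of each pair, under the following axioms.
\begin{itemize}
\item[(I)] \textbf{Independence.} If $I_1,\dots,I_n$ are closed intervals with disjoint interiors, then $\X_{I_1},\dots,\X_{I_n}$ are independent.
\item[(T)] \textbf{Translation invariance.} $\X+a$ has the law of $\X$ for each $a\in\R$.
\item[(S)] \textbf{Scale invariance.} $\lambda\X$ has the law of $\X$ for each $\lambda>0$.
\end{itemize}
We assume these axioms throughout. The examples in~\cite{BH} include the traces of Brownian motion and of stable processes, critical long-range percolation, the continuum random tree, stable looptrees, and matings of trees.

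Let $d_\ep$ be the least cost of traveling from $0$ to $1$ within $[0,1]$, when a move along the line costs its length and a jump between the two points of a pair costs $\ep$. By~\cite[Theorem 1.1]{BH}, there is a $\theta\in[0,1]$ such that
\begin{equation}\label{eqn-bh}
\E[d_\ep]=\ep^{1-\theta+o(1)}\quad\text{as }\ep\to0 .
\end{equation}
For three-dimensional Brownian motion the exponent was obtained independently by Shiraishi~\cite{Shi}. The estimate~\eqref{eqn-bh} leaves open both the form of the correction and the existence of a scaling limit. Limits are known for particular models, for instance for long-range percolation by the work of Ding, Fan and Huang~\cite{DFH}, but those proofs use much more than the axioms.

The same two questions arise for cut points, which give the basic lower bounds for distances and resistances in~\cite[Section 1.4]{BH}. We answer both questions for the cut points of an arbitrary $\X$, and for the distance $d_\ep$ when $\X$ is laminar (Section~\ref{sec-laminar}), whenever the relevant exponent is positive. We do not prove convergence of $d_\ep$ for non-laminar $\X$.

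A pair $\{s,t\}$ \emph{covers} the points of $(s,t)$, and \emph{spans} the intervals contained in $[s,t]$. The \emph{cut set} is
\[
\C:=\{x\in[0,1]:\text{no pair of $\X_{[0,1]}$ covers }x\}.
\]
The components of $[0,1]\setminus\C$ are called \emph{gaps}. Let $\C^\ep$ be the set of points of $[0,1]$ at distance less than $\ep$ from $\C$. Let
\[
\mathcal N_n:=2+\#\{1\le i\le n-2:\text{no pair of $\X_{[0,n]}$ spans }[i,i+1]\}.
\]
This is the number of cut points of the block graph $G_{[0,n]}$ of~\cite{BH}. The \emph{cut exponent} is
\[
\rho:=\limsup_{n\to\infty}\frac{\log\E[\mathcal N_n]}{\log n}\in[0,1].
\]
We write $|\cdot|$ for Lebesgue measure.

\begin{thm}[Minkowski content]\label{thm-content}
Suppose $\rho>0$. There is an integer $k\geq0$ and a random atomless measure $\mu$ on $\C$, non-zero with positive probability, such that with
\[
\fa_\ep:=\ep^{1-\rho}(\log\ep^{-1})^k
\]
we have
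\[
\sup_{x\in[0,1]}\Big|\fa_\ep^{-1}\big|\C^\ep\cap[0,x]\big|-\mu([0,x])\Big|\to0\quad\text{as }\ep\to0,
\]
almost surely and in $L^p$ for every $p<\infty$. On the event $\{\mu\ne0\}$, the Hausdorff dimension of $\C$ is a.s.\ equal to $\rho$.
\end{thm}

The same normalization governs the probability of a cut at a given point. For $a,b>0$, let $P_\ep(a,b)$ be the probability that no pair of $\X_{[-a,b]}$ spans $[-\ep,\ep]$. If $\X$ is the set of self-intersections of a process, this is the probability that the pieces of the path indexed by $[-a,-\ep]$ and $[\ep,b]$ do not meet.

\begin{thm}[Sharp asymptotics]\label{thm-prob}
Suppose $\rho>0$ and let $k$ be as in Theorem~\ref{thm-content}. For all $a,b>0$, the limit $\lim_{\ep\to0}\fa_\ep^{-1}P_\ep(a,b)$ exists and belongs to $(0,\infty)$. Moreover, $\E[\mathcal N_n]\sim c\,n^\rho(\log n)^k$ for some $c\in(0,\infty)$.
\end{thm}

The closest earlier results concern Brownian motion in dimensions two and three. Lawler~\cite{Law} found the dimension of the cut times by way of up-to-constants estimates, and Holden, Lawler, Li and Sun~\cite{HLLS} constructed the spatial Minkowski content of the cut points. That line of work rests on separation lemmas and on couplings of conditioned paths, see also~\cite{LV}. Neither tool is available under (I), (T) and (S) alone. For random recursive fractals, Minkowski contents and finer expansions are obtained from renewal theory~\cite{Gat,HL,JN}. There the decision to retain a piece is independent of what the piece contains. In our setting the two may be dependent in an arbitrary way.

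\subsection{Distances in laminar quotients}\label{sec-laminar}

We call $\X$ \emph{laminar} if a.s., whenever $\{s,t\},\{s',t'\}\in\X$ and $s<s'<t<t'$, also $\{s,t'\}\in\X$. This holds if no two pairs cross. It also holds for the usual codings of trees and looptrees by excursions of a function.

\begin{thm}[Convergence of the distance]\label{thm-dist}
Suppose $\X$ is laminar and the exponent $\theta$ in~\eqref{eqn-bh} is positive. Then $\theta=\rho$, and $\fa_\ep^{-1}d_\ep\to2^{\rho-1}\mu([0,1])$ almost surely and in $L^p$ for every $p<\infty$.
\end{thm}

Thus for laminar quotients the factor $\ep^{o(1)}$ in~\eqref{eqn-bh} is asymptotic to a constant times an integer power of $\log\ep^{-1}$. No such power can be excluded.

\begin{thm}[Logarithmic corrections]\label{thm-log}
For each integer $k\geq0$ there is a laminar $\X$ satisfying \textup{(I)}, \textup{(T)} and \textup{(S)} with $\theta=1/(2k+2)$ and $\E[d_\ep]\asymp\ep^{1-\theta}(\log\ep^{-1})^k$.
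\end{thm}

\subsection{A tube formula}

Theorems~\ref{thm-content}, \ref{thm-prob} and~\ref{thm-dist} all follow from one asymptotic expansion. Let $U_\ep$ be the set of $x\in[0,1]$ such that no pair of $\X_{[0,1]}$ spans $[x-\ep,x+\ep]$. Then $\C^\ep\subset U_\ep$, and both sets increase with $\ep$. For $x\in[0,1]$, put
\[
u_\ep(x):=\ep^{-1}|U_\ep\cap[0,x]|,\qquad v_\ep(x):=\ep^{-1}|\C^\ep\cap[0,x]| .
\]

\begin{thm}[Tube formula]\label{thm-tube}
Suppose $\rho>0$. There is an integer $k\ge0$ such that the following holds for each of the two families $w_\ep=u_\ep$ and $w_\ep=v_\ep$. There is a random non-decreasing function $M$ on $[0,1]$ which is not a.s.\ zero, is constant on each gap, and is a.s.\ H\"older continuous of every order less than $\rho$. For each $p\in[1,\infty)$ and $\sigma\in(\rho/2,\rho)$,
\begin{equation}\label{eqn-tube}
w_\ep=\ep^{-\rho}(\log\ep^{-1})^kM+\sum_{j=1}^{m}\ep^{-z_j}(\log\ep^{-1})^{k_j}M_j+O(\ep^{-\sigma})
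\quad\text{in }L^p(C[0,1]),
\end{equation}
where the sum is finite, $M,M_j\in L^p(C[0,1])$, and the deterministic exponents $z_j\in\mathbb C$, $k_j\in\{0,1,\dots\}$ satisfy either $\operatorname{Re}z_j<\rho$, or $\operatorname{Re}z_j=\rho$ and $k_j<k$.
\end{thm}

In particular, when $k=0$ the $L^p$ convergence in Theorems~\ref{thm-content} and~\ref{thm-dist} has a polynomial rate.

To deduce the earlier theorems, we first relate $\mathcal N_n$ to $u_\ep$. The function $P_\ep(a,b)$ is non-increasing in $a$ and $b$, and $P_{\lambda\ep}(\lambda a,\lambda b)=P_\ep(a,b)$ by (S). By (T), $\PP[x\in U_\ep]=P_\ep(x,1-x)$. Therefore
\[
\Phi(r):=\int_0^rP_{1/2}(x,r-x)\,dx=\tfrac12\E[u_{1/(2r)}(1)] .
\]
The index $i$ contributes $P_{1/2}(i+\frac12,n-i-\frac12)$ to $\E[\mathcal N_n]$. By monotonicity, this lies between $\int_{i+1/2}^{i+3/2}P_{1/2}(x,n+1-x)\,dx$ and $\int_{i-1/2}^{i+1/2}P_{1/2}(x,n-1-x)\,dx$. Summing over $i$ gives
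\begin{equation}\label{eqn-count}
\Phi(n+1)-3\le\E[\mathcal N_n]-2\le\Phi(n-1).
\end{equation}
Since $|U_\ep|$ is monotone in $\ep$ and $u_\ep(1)\ge1$ for $\ep\le1$, it follows that
\begin{equation}\label{eqn-rho}
\rho=\limsup_{\ep\to0}\frac{\log\E[u_\ep(1)]}{\log\ep^{-1}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-content}, assuming Theorem~\ref{thm-tube}]
Take $w_\ep=v_\ep$ and let $\mu$ have distribution function $M$. Convergence in $L^p$ is immediate from~\eqref{eqn-tube}. For fixed $\delta>0$, the Borel--Cantelli lemma applied to the error term gives a.s.\ convergence along $\ep=e^{-j\delta}$, $j\in\mathbb N$. The sets $\C^\ep$ are monotone in $\ep$, and the ratio of consecutive values of $\fa_\ep$ tends to $e^{(1-\rho)\delta}$. Sending $\delta\to0$ along a sequence gives a.s.\ convergence as $\ep\to0$. The bound $|\C^\ep|=O(\fa_\ep)$ gives $\dim\C\le\rho$. On $\{\mu\neq0\}$, the H\"older continuity of $M$ and the mass distribution principle give $\dim\C\geq\rho$.
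\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-prob}, assuming Theorem~\ref{thm-tube}]
Take $w_\ep=u_\ep$. The claim about $\mathcal N_n$ follows from~\eqref{eqn-count}. For the other claim we may assume $a+b=1$, by scaling. For $\lambda>1$, let $I_\lambda$ be the interval of $x\in(0,1)$ for which $x/a$ and $(1-x)/b$ both lie in $[\lambda^{-1},\lambda]$. For $x\in I_\lambda$,
\[
P_{\ep/\lambda}(x,1-x)\le P_\ep(a,b)\le P_{\lambda\ep}(x,1-x).
\]
Let $m_\lambda$ be the expected increment of $M$ over $I_\lambda$, divided by $|I_\lambda|$. Averaging over $x\in I_\lambda$ shows that all limit points of $\fa_\ep^{-1}P_\ep(a,b)$ lie in $[\lambda^{\rho-1}m_\lambda,\lambda^{1-\rho}m_\lambda]$. As $\lambda\to\infty$ the interval $I_\lambda$ increases to $(0,1)$, so $m_\lambda>0$ for large $\lambda$. Hence the limit points are positive and finite. Sending $\lambda\to1$ shows that there is only one.
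\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dist}, assuming Theorem~\ref{thm-tube}]
We claim that for laminar $\X$,
\begin{equation}\label{eqn-dist}
d_\ep=|\C^{\ep/2}|=|\C|+\sum_{\text{gaps }I}\min\{|I|,\ep\}.
\end{equation}
The second equality is clear. The function $x\mapsto|\C^{\ep/2}\cap[0,x]|$ is $1$-Lipschitz. It changes by at most $\ep$ between the points of any $\{s,t\}\in\X_{[0,1]}$, since $(s,t)$ lies in a gap. Thus $d_\ep\geq|\C^{\ep/2}|$. Conversely, a compact subinterval of a gap is covered by finitely many pairs, hence by a single pair by laminarity. Since $\X$ is closed, the endpoints of each gap form a pair of $\X$. Jumping over the gaps longer than $\ep$ and walking elsewhere proves~\eqref{eqn-dist}.

By~\eqref{eqn-dist}, \eqref{eqn-rho} and $\C^\ep\subset U_\ep$, we have $\rho\geq\theta>0$. Now apply Theorem~\ref{thm-content}.
\end{proof}

\subsection{Outline}

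\noindent\textbf{Main idea of the proof.}
Divide $[0,1]$ into $n$ equal cells. A point of a cell belongs to $\C$ if and only if it is a cut point for that cell and it survives the pairs which are not contained in the cell. This gives a \emph{linear} operator $T_n$, which places a copy of a random measure in each cell and keeps the surviving part. Up to a small error, $T_n$ maps $w_{n\ep}$ to $w_\ep$. The operator is defined in Section~\ref{sec-prelim}.

About $n^\rho$ cells survive. If the copies were centered and independent of which cells survive, their sum would be of order $n^{\rho/2}$ instead of $n^\rho$. They are not independent of it. However, for fixed $n$ the surviving set is nearly determined by a finite amount of information about each cell, together with independent randomness. Centering with respect to this information costs only a projection onto finitely many modes.

\medskip\noindent\textbf{Section~\ref{sec-gap}: quasi-compactness.}
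We turn this into an estimate in operator norm. The difficulty is the rare event on which the approximation fails, since multiplication by its indicator has norm one on $L^p$. We overcome it by separating the largest of the $n$ copies from the rest. The largest costs only $n^{1/p}$, and by independence the second largest is bounded in $L^{2p}$.

\medskip\noindent\textbf{Section~\ref{sec-proof}: the expansion.}
Quasi-compactness reduces the problem to a finite-dimensional space, in which $w_\ep$ is an exponential polynomial in $\log\ep^{-1}$. An oscillating leading term would generate infinitely many independent eigenvectors, so there is none.

\medskip
The use of H\"older norms to bound an essential spectral radius is standard for transfer operators~\cite{Hen}. The last step adapts the classical proof that the peripheral spectrum of a lattice homomorphism is cyclic~\cite[Chapter V]{Sch}. Theorem~\ref{thm-log} is proved in Section~\ref{sec-log}, and Section~\ref{sec-open} states some remaining questions.

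\section{Preliminaries}\label{sec-prelim}

\subsection{Basic notation}

Fix $p\in[2,\infty)$ and $\gamma\in(0,1)$. For $F:[0,1]\to\mathbb C$, put
\[
[F]:=\sup_{x\ne y}\frac{|F(x)-F(y)|}{|x-y|^\gamma}.
\]
For $I=[a,b]$ write $F\inc I:=F(b)-F(a)$, and set $F\inc\emptyset:=0$. Let $c^\gamma$ be the space of $F$ with $F(0)=0$ for which the above ratio tends to zero uniformly as $|x-y|\to0$. It is a separable Banach space under $[\,\cdot\,]$, and its Borel $\sigma$-algebra is generated by point evaluations.

Let $\B$ be the Banach space of $c^\gamma$-valued measurable functions $F=F(\X_{[0,1]})$ with
\[
\|F\|:=\E\big[[F]^p\big]^{1/p}<\infty .
\]
We write $\|\cdot\|_p$ for the $L^p$ norm of a scalar random variable. Note that $\|\sup|F|\|_p\le\|F\|$, and that $u_\ep,v_\ep\in\B$ since they are $\ep^{-1}$-Lipschitz. Constants $C,c>0$ may change from line to line.

\subsection{The renormalization operators}

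For $n\in\mathbb N$ and $1\le j\le n$, let $J_j:=[(j-1)/n,j/n]$ and $\psi_j(x):=nx-j+1$. By (I), (T) and (S), the sets $\X^j:=\psi_j(\X_{J_j})$ are independent copies of $\X_{[0,1]}$. Define
\begin{align*}
l_j&:=\sup\big(\{\min J_j\}\cup\{t:\{s,t\}\in\X_{[0,1]},\ s<\min J_j\}\big),\\
r_j&:=\inf\big(\{\max J_j\}\cup\{s:\{s,t\}\in\X_{[0,1]},\ t>\max J_j\}\big).
\end{align*}
Let $K_j:=[l_j,r_j]$, which is empty if $l_j>r_j$. Then $K_j$ is exactly the set of points of $J_j$ which are covered by no pair of $\X_{[0,1]}\setminus\X_{J_j}$. For $F\in\B$, write $F_j:=F(\X^j)$ and define
\begin{equation}\label{eqn-T}
T_nF(x):=\sum_{j=1}^nF_j\inc{\psi_j(K_j\cap[0,x])}.
\end{equation}
If $F$ is the distribution function of a measure, then $T_n$ transports an independent copy of the measure to each $J_j$ and restricts it to $K_j$.

\begin{lem}\label{lem-T}
Each $T_n$ is a bounded operator on $\B$, and $T_mT_n=T_{mn}$. If $\{s,t\}\in\X_{[0,1]}$ and $t-s>1/n$, then $T_nF$ is constant on $[s,t]$.
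\end{lem}

\begin{proof}
Each summand in~\eqref{eqn-T} is, up to an additive constant, the composition of $F_j$ with an $n$-Lipschitz map. So it belongs to $c^\gamma$, and $[T_nF]\le n^\gamma\sum_j[F_j]$.

Let $J'\subset J$ be cells of lengths $1/(mn)$ and $1/m$. In $T_mT_nF$, the copy of $F$ in $J'$ is restricted first to the points not covered by $\X_J\setminus\X_{J'}$, and then to the points not covered by $\X_{[0,1]}\setminus\X_J$. Together these are the points not covered by $\X_{[0,1]}\setminus\X_{J'}$, as in $T_{mn}F$.

Finally, a pair with $t-s>1/n$ is contained in no cell, so $(s,t)$ misses every $K_j$.
\end{proof}

\begin{lem}[Approximate recursion]\label{lem-recursion}
Let $w_\ep$ be $u_\ep$ or $v_\ep$. For all $\ep>0$ and $n\in\mathbb N$, we have $\|w_\ep-T_nw_{n\ep}\|\le8n\ep^{-\gamma}$.
\end{lem}

\begin{proof}
The derivative of $w_\ep$ is $\ep^{-1}$ times the indicator of $U_\ep$ or of $\C^\ep$. On $J_j$, the derivative of $T_nw_{n\ep}$ is $\ep^{-1}\one_{K_j}$ times the indicator of the analogous set defined from $\X_{J_j}$.

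Let $x\in J_j$ lie at distance greater than $\ep$ from $l_j$, from $r_j$ and from the endpoints of $J_j$. If $x<l_j$ or $x>r_j$, then $x\notin K_j$ and some pair of $\X_{[0,1]}$ spans $[x-\ep,x+\ep]$. So both indicators vanish at $x$. Otherwise $[x-\ep,x+\ep]\subset K_j$. Every pair which covers a point of this window then lies in $J_j$, so the two indicators agree at $x$.

The derivatives therefore differ on a set of measure at most $8n\ep$. Hence the increment of $w_\ep-T_nw_{n\ep}$ over $[x,y]$ is at most $\min\{8n,|x-y|/\ep\}\le8n(|x-y|/\ep)^\gamma$ in absolute value.
\end{proof}

We will use two counts of cells,
\[
N_n:=\#\{j:K_j\neq\emptyset\}\quad\text{and}\quad A_n:=\#\{j:J_j\cap\C\ne\emptyset\}.
\]
For $x\in J_j$, a pair which spans $[x-2/n,x+2/n]$ covers all of $J_j$ and is not contained in $J_j$. So $K_j\neq\emptyset$ implies $J_j\subset U_{2/n}$. Also, $J_j\cap\C\neq\emptyset$ implies $J_j\subset\C^{2/n}$. Thus
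\begin{equation}\label{eqn-cells}
N_n\le2u_{2/n}(1)\quad\text{and}\quad A_n\le2v_{2/n}(1).
\end{equation}

\section{Quasi-compactness from independence}\label{sec-gap}

This section is devoted to the following estimate.

\begin{prop}\label{prop-gap}
There is a constant $C=C(p)$ such that for each $n\geq2$ there is a finite-rank operator $R_n$ on $\B$ with
\[
\|T_n-R_n\|\le Cn^{\gamma+1/p}\big(1+\|N_n\|_p\big)^{1/2}.
\]
\end{prop}

Fix $n\geq2$. For $H\in\B$, put
\[
W_j:=[H_j],\qquad Z_j:=H_j\inc{\psi_j(K_j)},\qquad S:=\max_{r\le n}\Big|\sum_{j\le r}Z_j\Big| .
\]
Let $W^{(1)}\geq W^{(2)}$ be the two largest of $W_1,\dots,W_n$.

\begin{lem}\label{lem-basic}
We have $[T_nH]\le2n^\gamma(W^{(1)}+S)$. Moreover,
\begin{equation}\label{eqn-order}
\|W^{(1)}\|_p\le n^{1/p}\|H\|\quad\text{and}\quad\|W^{(2)}\|_{2p}\le n^{1/p}\|H\|.
\end{equation}
\end{lem}

\begin{proof}
If $|x-y|\le1/n$, at most two cells contribute to $T_nH(y)-T_nH(x)$, each by at most $W^{(1)}(n|x-y|)^\gamma$. If $|x-y|>1/n$, the cells contained in $[x,y]$ contribute at most $2S$ in total, and the other cells at most $2W^{(1)}$. This proves the first claim.

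The first bound in~\eqref{eqn-order} follows from $(W^{(1)})^p\le\sum_jW_j^p$. For the second, independence gives $\E[(W^{(2)})^{2p}]\le\sum_{i<j}\E[W_i^pW_j^p]\le n^2\|H\|^{2p}$.
\end{proof}

\begin{lem}[Cancellation]\label{lem-cancel}
There is a finite $\sigma$-algebra $\G\subset\sigma(\X_{[0,1]})$, depending on $n$, such that every $H\in\B$ with $\E[H\,|\,\G]=0$ satisfies
\[
\|S\|_p\le C(p)\,n^{1/p}\big(1+\|N_n\|_p\big)^{1/2}\|H\|.
\]
\end{lem}

\begin{proof}
\textit{Step 1: approximating the surviving intervals.}
Let $\chi_j:=\one_{\{K_j\ne\emptyset\}}$. Write $\psi_j(K_j)=[a_j,b_j]$ if $\chi_j=1$, and set $a_j=b_j=0$ otherwise. The law of $S$ depends only on the joint law of $(\X^j)_{j\le n}$ and $\Xi:=(\chi_j,a_j,b_j)_{j\le n}$. By the transfer theorem~\cite[Theorem 6.10]{Kal}, we may therefore assume that $\Xi$ is a measurable function of $(\X^j)_{j\le n}$ and of an independent uniform variable $\xi$.

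Choose finite $\sigma$-algebras $\G_1\subset\G_2\subset\cdots$ which generate $\sigma(\X_{[0,1]})$. Let $\mathcal H_m$ be generated by $\xi$ and by the copies of $\G_m$ associated with $\X^1,\dots,\X^n$. Define
\[
a_j':=\E[a_j\,|\,\mathcal H_m],\qquad b_j':=\E[b_j\,|\,\mathcal H_m],\qquad\chi_j':=\one_{\{\E[\chi_j|\mathcal H_m]>1/2\}} .
\]
Let $\mathcal E$ be the event that for every $j$ we have $\chi_j'=\chi_j$, $|a_j'-a_j|^\gamma\le1/n$ and $|b_j'-b_j|^\gamma\le1/n$. By martingale convergence, we can fix $m$ such that $\PP[\mathcal E^c]\le n^{-2p}$. Set $\G:=\G_m$. This choice does not depend on $H$. Put
\[
Z_j':=\chi_j'\big(H_j(b_j')-H_j(a_j')\big),\qquad N':=\sum_j\chi_j' .
\]

\step{Step 2: the error of the approximation.}
On $\mathcal E$ we have $|Z_j-Z_j'|\le2W_j/n$. In general $|Z_j|,|Z_j'|\le W_j$. Hence
\[
\sum_j|Z_j-Z_j'|\le2W^{(1)}+2nW^{(2)}\one_{\mathcal E^c}.
\]
By the Cauchy--Schwarz inequality,
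\[
\|nW^{(2)}\one_{\mathcal E^c}\|_p\le n\,\PP[\mathcal E^c]^{1/(2p)}\|W^{(2)}\|_{2p}\le\|W^{(2)}\|_{2p}.
\]
So~\eqref{eqn-order} gives
\begin{equation}\label{eqn-error}
\Big\|\sum_j|Z_j-Z_j'|\Big\|_p\le4n^{1/p}\|H\|.
\end{equation}
Also $N'\le N_n+n\one_{\mathcal E^c}$, so $\|N'\|_p\le\|N_n\|_p+1$.

\step{Step 3: the approximating sum.}
Given $\mathcal H_m$, the sets $\X^j$ are independent, and each is conditioned only on its own atom of $\G$. The variables $\chi_j',a_j',b_j'$ are $\mathcal H_m$-measurable, and $\E[H\,|\,\G]=0$. So the $Z_j'$ are conditionally independent and centered, and their partial sums form a martingale. Burkholder's inequality~\cite{Bur} gives
\[
\Big\|\max_{r\le n}\Big|\sum_{j\le r}Z_j'\Big|\Big\|_p
\le C\Big\|\Big(\sum_j|Z_j'|^2\Big)^{1/2}\Big\|_p
\le C\big\|W^{(1)}+\sqrt{N'}\,W^{(2)}\big\|_p .
\]
By the Cauchy--Schwarz inequality, $\|\sqrt{N'}\,W^{(2)}\|_p\le\|N'\|_p^{1/2}\|W^{(2)}\|_{2p}$. Combining this with~\eqref{eqn-order} and~\eqref{eqn-error} proves the lemma.
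\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-gap}]
Let $\Lambda$ be linear interpolation on a uniform grid of $[0,1]$ whose mesh $\delta$ satisfies $\delta^\gamma\le1/n$. For $G\in c^\gamma$ we have $\sup|G-\Lambda G|\le\delta^\gamma[G]$. Considering separately increments over intervals shorter and longer than $\delta$ gives $[\Lambda G]\le3[G]$.

With $\G$ as in Lemma~\ref{lem-cancel}, define $R_nF:=T_n\Lambda\,\E[F\,|\,\G]$. This operator has finite rank. Writing $G:=\E[F\,|\,\G]$, we have $\|G\|\le\|F\|$ and
\[
(T_n-R_n)F=T_n(F-G)+T_n(G-\Lambda G).
\]
The first term is bounded as required by Lemmas~\ref{lem-basic} and~\ref{lem-cancel}. For $H=G-\Lambda G$, we have $W^{(1)}\le4\max_j[G_j]$ and $S\le2n\delta^\gamma\max_j[G_j]\le2\max_j[G_j]$. So Lemma~\ref{lem-basic} bounds the norm of the second term by $12n^{\gamma+1/p}\|F\|$.
\end{proof}

\section{Proof of Theorem~\ref{thm-tube}}\label{sec-proof}

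Assume $\rho>0$, and take $p,\gamma$ with $\gamma+1/p<\rho/2$. Define
\[
\rho_p:=\limsup_{\ep\to0}\frac{\log\|u_\ep(1)\|_p}{\log\ep^{-1}}\in[\rho,1].
\]
We will see at the end that $\rho_p=\rho$. Choose $\sigma$ with
\begin{equation}\label{eqn-sigma}
\gamma+1/p+\rho_p/2<\sigma<\rho_p .
\end{equation}

Let $T:=T_2$. We use the following standard fact about the essential spectral radius~\cite{Nus}. If some power $T^m$ lies at distance less than $r^m$ from a finite-rank operator, then the spectrum of $T$ in $\{|z|\geq r\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Since $T^m=T_{2^m}$, Proposition~\ref{prop-gap} and~\eqref{eqn-cells} show that this applies to every $r>2^{\gamma+1/p+\rho_p/2}$.

After decreasing $\sigma$ slightly, we may thus assume that $T$ has no spectrum on $\{|z|=2^\sigma\}$. Let $\Pi$ be the spectral projection for $\{|z|>2^\sigma\}$ and let $V$ be its range. Then $V$ is finite-dimensional, $T$ is invertible on $V$, and
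\begin{equation}\label{eqn-split}
\|T^m(1-\Pi)\|\le C2^{\sigma m},\qquad\|(T|_V)^{-m}\|\le C2^{-\sigma m},\qquad m\geq0 .
\end{equation}
Each $T_n$ commutes with $T$, hence with $\Pi$.

Let $w_\ep$ be $u_\ep$ or $v_\ep$. We use the logarithmic variable $h=\log\ep^{-1}\in\R$, and write $w^h:=w_{e^{-h}}$. Lemma~\ref{lem-recursion} says that
\begin{equation}\label{eqn-rec}
\|w^{h+\log n}-T_nw^h\|\le8n^{1+\gamma}e^{\gamma h}.
\end{equation}

\subsection{Reduction to an exponential polynomial}

\begin{lem}\label{lem-poly}
There are finitely many $z\in\mathbb C$ and non-zero $V$-valued polynomials $Q_z$ such that
\begin{equation}\label{eqn-poly}
\Big\|w^h-\sum_ze^{zh}Q_z(h)\Big\|\le Ce^{\sigma h}\quad\text{for all }h>0 .
\end{equation}
For every $n$, the leading coefficient of $Q_z$ is an eigenvector of $T_n$ with eigenvalue $n^z$.
\end{lem}

\begin{proof}
\textit{Step 1: an exact solution of the recursion.}
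Since $\gamma<\sigma$, the bounds~\eqref{eqn-split} and~\eqref{eqn-rec} show that the limit
\[
Y(h):=\lim_{m\to\infty}(T|_V)^{-m}\,\Pi w^{h+m\log2}
\]
exists for all $h\in\R$, and that $\|Y(h)-\Pi w^h\|\le Ce^{\gamma h}$. Iterating~\eqref{eqn-rec} with $n=2$, starting from $[0,\log2)$, gives $\|(1-\Pi)w^h\|\le Ce^{\sigma h}$ for $h\geq0$. Hence
\begin{equation}\label{eqn-Y}
\|w^h-Y(h)\|\le Ce^{\sigma h},\qquad h\geq0.
\end{equation}
Now apply $(T|_V)^{-m}\Pi$ to~\eqref{eqn-rec} at the point $h+m\log2$. The error is $O(2^{(\gamma-\sigma)m})$, so
\begin{equation}\label{eqn-shift}
Y(h+\log n)=T_nY(h),\qquad h\in\R,\ n\in\mathbb N.
\end{equation}

\step{Step 2: regularity.}
For $h<h'$, the function $D:=e^{-h}w^h-e^{-h'}w^{h'}$ is non-decreasing and $1$-Lipschitz, so $[D]\le D(1)^{1-\gamma}\le1$. It follows that $h\mapsto w^h$ is continuous in $\B$ at each continuity point of the monotone function $h\mapsto e^{-h}\E[w^h(1)]$. Hence $Y$ is measurable. It is also locally bounded.

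\step{Step 3: translates of $Y$.}
The set $\{AY:A\in\operatorname{End}(V)\}$ is a finite-dimensional, hence closed, subspace of $L^1_{\mathrm{loc}}(\R;V)$. By~\eqref{eqn-shift}, it contains the translates of $Y$ by the numbers $\log(n/2^m)$. These are dense in $\R$, so it contains all translates of $Y$. Translations thus act as a continuous one-parameter group on a finite-dimensional space containing $Y$. This group is a matrix exponential, so $Y$ agrees a.e.\ with an exponential polynomial $\widetilde Y(h)=\sum_ze^{zh}Q_z(h)$, as in~\cite{AK}. The identity~\eqref{eqn-shift} holds for $\widetilde Y$, and comparing leading coefficients gives the eigenvector property.

By~\eqref{eqn-Y}, the bound~\eqref{eqn-poly} holds for a.e.\ $h>0$. For any $h>0$, take $h_-<h<h_+$ at which it holds. Since the sets $U_\ep$ and $\C^\ep$ are monotone in $\ep$,
\[
\|e^{-h}w^h-e^{-h_+}w^{h_+}\|\le\|e^{-h_-}w^{h_-}-e^{-h_+}w^{h_+}\|.
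\]
Letting $h_\pm\to h$ and using the continuity of $\widetilde Y$ gives~\eqref{eqn-poly} at $h$, with $3C$ in place of $C$.
\end{proof}

\subsection{The order of growth}

We have $V\neq\{0\}$, since otherwise~\eqref{eqn-poly} would give $\rho_p\le\sigma$. Let $2^\tau$ be the spectral radius of $T|_V$, so $\tau>\sigma$. Let $k+1$ be the largest size of a Jordan block with an eigenvalue of modulus $2^\tau$. Then
\begin{equation}\label{eqn-growth}
\|T^m\|\asymp\|(T|_V)^m\|\asymp m^k2^{\tau m},\qquad m\geq1.
\end{equation}
The next lemma shows that both of our families grow at this maximal rate.

\begin{lem}\label{lem-growth}
Each element of $V$ is a.s.\ constant on every gap. For both choices of $w$,
\[
\|w^h\|\asymp\|w^h(1)\|_p\asymp h^ke^{\tau h}\quad\text{as }h\to\infty .
\]
In particular, $\tau=\rho_p$.
\end{lem}

\begin{proof}
An element of $V$ lies in the range of $T_{2^m}$ for every $m$. By Lemma~\ref{lem-T} it is constant on $[s,t]$ for each $\{s,t\}\in\X_{[0,1]}$, hence on each gap.

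The bound $\|w^h\|\le Ch^ke^{\tau h}$ follows from~\eqref{eqn-Y}, \eqref{eqn-shift} and~\eqref{eqn-growth}. For the lower bound, recall that $v_\ep\le u_\ep$ and that $\ep v_\ep(1)$ is monotone in $\ep$. By~\eqref{eqn-cells}, it is therefore enough to show that
\begin{equation}\label{eqn-lower}
\|A_{2^m}\|_p\geq c\,m^k2^{\tau m}.
\end{equation}

Fix a basis of $V$. On $V$, the norm $\|F\|$ is equivalent to $\|\sup|F|\|_p$. So by~\eqref{eqn-growth} there is a $c_0>0$ such that, for each $m$, some basis vector $F$ satisfies
\begin{equation}\label{eqn-basis}
\big\|\sup|T^mF|\big\|_p\geq c_0m^k2^{\tau m}.
\end{equation}
Let $F^L:=F\one_{\{[F]\le L\}}$. By~\eqref{eqn-growth} and dominated convergence, we can fix $L$ such that $\|T^m(F-F^L)\|\le\frac12c_0m^k2^{\tau m}$ for all $m\ge1$ and all basis vectors $F$.

The function $F^L$ is still constant on each gap. So the $j$th summand of $T_nF^L$ in~\eqref{eqn-T} vanishes unless $K_j$ contains a point not covered by $\X_{J_j}$. Such a point belongs to $\C$. Each summand is bounded by $L$, so $\sup|T_nF^L|\le LA_n$. Together with~\eqref{eqn-basis}, this proves~\eqref{eqn-lower}.
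\end{proof}

\subsection{Excluding oscillations}

A non-zero trigonometric polynomial does not tend to zero at infinity. So Lemma~\ref{lem-growth} forces the largest real part of an exponent $z$ in Lemma~\ref{lem-poly} to be $\tau$, and the largest degree of $Q_z$ with $\operatorname{Re}z=\tau$ to be $k$. Thus
\begin{equation}\label{eqn-lead}
h^{-k}e^{-\tau h}w^h=\sum_{\omega\in\Omega}e^{i\omega h}M_\omega+o(1)\quad\text{in }\B,
\end{equation}
where $\Omega\subset\R$ is finite and non-empty, $M_\omega\in V\setminus\{0\}$, and $T_nM_\omega=n^{\tau+i\omega}M_\omega$ for all $n$. Set $M_0:=0$ if $0\notin\Omega$.

\begin{lem}\label{lem-osc}
We have $\Omega=\{0\}$.
\end{lem}

\begin{proof}
Let $\omega\in\Omega$. By~\eqref{eqn-lead}, $M_\omega$ is the limit in $\B$ of $R^{-1}\int_R^{2R}e^{-i\omega h}h^{-k}e^{-\tau h}w^h\,dh$ as $R\to\infty$. The same formula with $\omega=0$ gives $M_0$. Each $w^h$ is non-decreasing, so a.s.
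\begin{equation}\label{eqn-dom}
|M_\omega\inc I|\le M_0\inc I\quad\text{for all intervals }I\subset[0,1].
\end{equation}
Hence $M_\omega$ is the distribution function of an atomless complex measure. Write this measure in polar form $\phi\,d\nu$, with $\nu\geq0$ and $|\phi|=1$. For $\ell\in\mathbb Z$, let $M^{(\ell)}$ be the distribution function of $\phi^\ell\,d\nu$.

The function $M^{(\ell)}$ is measurable with respect to $\X_{[0,1]}$. Indeed, for dyadic $x$, the value $M^{(\ell)}(x)$ is the limit of the sums of $|M_\omega\inc I|^{1-\ell}M_\omega\inc I^\ell$ over finer and finer dyadic partitions of $[0,x]$, where terms with $M_\omega\inc I=0$ are omitted. It also satisfies~\eqref{eqn-dom}. So $M^{(\ell)}$ is a non-zero element of $\B$.

On atomless measures, $T_n$ acts by affine transport, restriction to intervals, and addition of mutually singular measures. Each of these commutes with raising the phase $\phi$ to the power $\ell$. So $T_nM_\omega=n^{\tau+i\omega}M_\omega$ implies
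\[
T_nM^{(\ell)}=n^{\tau+i\ell\omega}M^{(\ell)},\qquad n\in\mathbb N,\ \ell\in\mathbb Z.
\]
Taking $n=2$ shows that every $M^{(\ell)}$ lies in $V$. Suppose $\omega\neq0$. Since $\log3/\log2$ is irrational, the pairs $(2^{i\ell\omega},3^{i\ell\omega})$ are distinct for distinct $\ell$. The vectors $M^{(\ell)}$ are then linearly independent, which contradicts $\dim V<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tube}]
By Lemma~\ref{lem-osc}, $h^{-k}e^{-\tau h}w^h$ converges in $\B$ to $M:=M_0\in V\setminus\{0\}$. The function $M$ is non-decreasing, so $\E[M(1)]>0$ and
\[
\E[w^h(1)]\sim\E[M(1)]\,h^ke^{\tau h}.
\]
Taking $w=u$ and using~\eqref{eqn-rho}, we get $\rho=\tau=\rho_p$. It follows that $k$ and $M$ do not depend on $p$, $\gamma$ or $\sigma$. The integer $k$ is the same for $u$ and $v$, since it was defined from $T$.

By Lemma~\ref{lem-growth}, $M$ is constant on each gap. The identity $T_nM=n^\rho M$ gives $M\inc{J_j}\le n^{-\rho}M(\X^j)(1)$. Since $p$ may be taken arbitrarily large, $M(1)$ has all moments. For each $\eta>0$, the Borel--Cantelli lemma now gives $\max_jM\inc{J_j}\le n^{-\rho+\eta}$ for all large dyadic $n$. This proves the H\"older continuity.

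Lemmas~\ref{lem-poly} and~\ref{lem-osc} give~\eqref{eqn-tube} whenever $\sigma$ satisfies~\eqref{eqn-sigma}. Since $\rho_p=\rho$, every $\sigma\in(\rho/2,\rho)$ does so once $p$ is large enough and $\gamma$ is small enough. The statement for smaller $p$ follows from the one for larger $p$.
\end{proof}

\section{Logarithmic corrections}\label{sec-log}

In this section we prove Theorem~\ref{thm-log}. We start from the Poisson splitting of the line used in~\cite[Section 1.3]{BH}. We give each piece one of $k+2$ types, chosen so that the types seen by a cut point follow a Markov chain whose transition matrix is a single Jordan block.

\begin{proof}[Proof of Theorem~\ref{thm-log}]
Put $q:=1/(2k+2)$.

\step{Step 1: fragments.}
Let $\mathcal D$ be a Poisson process on $\R\times(0,\infty)$ with intensity $y^{-2}dx\,dy$. We view $(x,y)\in\mathcal D$ as a point $x$ with height $y$. A \emph{fragment} is an interval whose endpoints are points of $\mathcal D$, both higher than all points between them. Any two fragments are nested or have disjoint interiors. Each fragment splits at its highest interior point into two children, and the fragments form a binary tree in which any two have a common ancestor. A bounded interval contains only finitely many fragments longer than a given length.

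We can also split $[0,1]$ recursively at highest points. Each splitting point is then uniform in its interval, independently of the earlier ones. The resulting intervals which touch neither $0$ nor $1$ are exactly the fragments contained in $[0,1]$.

\step{Step 2: types.}
The set of types is $\{0,\dots,k,*\}$. Let $\pi$ give mass $q$ to each of $0,\dots,k$ and mass $1/2$ to $*$. Set $b_i:=1-2q$ for $i<k$, and $b_k:=1-q$. The type of a fragment is obtained from the ordered types of its children as follows.
\begin{itemize}
\item Children $(i,i)$, or $(i,i+1)$ with $i<k$, give type $i$.
\item Children $(i,*)$ or $(*,i)$ give type $i$ with probability $b_i$, and type $*$ otherwise.
\item All other combinations give type $*$.
\end{itemize}
If the children have independent types with law $\pi$, then the parent has type $i$ with probability $q^2+q^2\one_{\{i<k\}}+qb_i=q$. So the rule preserves $\pi$.

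Given a fragment and $m\in\mathbb N$, give its descendants in generation $m$ independent types with law $\pi$, and apply the rule upward with independent coin flips. These laws are consistent. By Kolmogorov's theorem they define types for all fragments, conditionally on $\mathcal D$.

Let $\X$ consist of the pairs of endpoints of the fragments of type $*$. This set is locally finite, hence closed, and no two of its pairs cross. Axioms (T) and (S) hold because the law of $\mathcal D$ is invariant under horizontal translations and under dilations. The fragments contained in an interval are determined by the points of $\mathcal D$ in that interval. Given $\mathcal D$, the types in the subtrees of non-overlapping fragments are independent, each with a fixed law. This gives (I).

\step{Step 3: the gaps inside one fragment.}
Consider a fragment, rescaled to have length one, and a uniform point in it. Follow the nested fragments which contain this point. At each step the point lies in the left or right child with probability $1/2$. Independently, minus the logarithm of the ratio of lengths is exponential with rate $2$.

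Read from the bottom up, the types of these fragments form a stationary Markov chain, independent of the lengths. It goes from $i$ to $i$ with probability
\[
q+\tfrac q2\one_{\{i<k\}}+\tfrac12b_i=\tfrac{1+q}2,
\]
from $i\geq1$ to $i-1$ with probability $q/2$, and otherwise from $i$ to $*$. So the probability that $m\geq1$ consecutive types all differ from $*$ is comparable to $m^k((1+q)/2)^m$.

Let $\ell$ be the length of the largest of these fragments which has type $*$. The number of them with length at least $e^{-h}$ is one plus a Poisson variable with mean $2h$. Hence
\[
\PP[\ell<e^{-h}]\asymp(1+h)^ke^{-(1-q)h},\qquad h\geq0.
\]
Let $g(\ep)$ be the expected sum of $\min\{|I|,\ep\}$ over the maximal fragments $I$ of type $*$ contained in our fragment. For $\ep\le1$,
\[
g(\ep)=\E\big[\min\{1,\ep/\ell\}\big]=\int_0^1\PP[\ell<\ep/r]\,dr\asymp\ep^{1-q}(1+\log\ep^{-1})^k .
\]
For $\ep\geq1$ we have $g(\ep)=1\le\ep^{1-q}$.

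\step{Step 4: conclusion.}
Let $L_1,L_2,\dots$ be the lengths of the maximal fragments contained in $[0,1]$. They sum to one, and $|\C|=0$ by Step 3. By~\eqref{eqn-dist},
\[
\E[d_\ep]=\E\Big[\sum_iL_i\,g(\ep/L_i)\Big].
\]
With positive probability some $L_i$ is at least $1/4$, which gives $\E[d_\ep]\geq c\,\ep^{1-q}(\log\ep^{-1})^k$. The matching upper bound follows once we know that $\E[\sum_iL_i^q]<\infty$. Each maximal fragment is a child of an interval of the splitting which touches $0$ or $1$. Generation $m$ has at most two such intervals, and the length of each is a product of $m$ independent uniform variables. So $\E[\sum_iL_i^q]\le2\sum_{m\ge0}(1+q)^{-m}<\infty$.
\end{proof}

\section{Open problems}\label{sec-open}

When $\X$ is not laminar, a geodesic has to choose between competing routes, and the renormalization map for $d_\ep$ is no longer linear.

\begin{prob}[Non-laminar distances]
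If $\X$ satisfies (I), (T) and (S) and $\theta>0$, must $d_\ep/\E[d_\ep]$ converge in law?
\end{prob}

Our proof does not compute $k$. An up-to-constants power law for $P_\ep(1,1)$ forces $k=0$, by Theorem~\ref{thm-prob}. In the examples of Section~\ref{sec-log}, the exponent $\rho$ tends to zero as $k$ grows.

\begin{prob}[Possible exponents]
Which pairs $(\rho,k)$ occur? Is $k$ bounded by a function of $\rho$?
\end{prob}

The threshold $\rho/2$ in Theorem~\ref{thm-tube} is the one at which Gaussian fluctuations appear for fragmentation trees~\cite{JN}.

\begin{prob}[Fluctuations]
Under what assumptions on $\X$ does the remainder in~\eqref{eqn-tube} satisfy a central limit theorem?
\end{prob}

\end{document}
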